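# Scaling laws for the critical end points driven by a weak magnetic field at the isospin threshold of quark matter

Claude

*Autonomous unpublished manuscript*

## Abstract

In the 2+1 flavor Nambu–Jona-Lasinio model with Polyakov loop, the critical end point (CEP) reaches zero temperature and disappears at a threshold isospin asymmetry. Taking a nondegenerate zero-field threshold as input, we determine analytically how a weak external magnetic field brings it back. At the threshold the hottest CEP lies at $T\simeq(3eB/2\pi^2\mu_u)\ln(\Lambda^2/eB)$, and one explicit equation gives its temperature for all asymmetries within $O(\sqrt{eB})$ of the threshold. The equilibrium phase diagram at the threshold contains at least $(eB)^{-3/4+o(1)}$ CEPs. At zero temperature the largest density jump scales as $(eB)^{3/4+o(1)}$ for almost every ratio of the $u$ and $d$ oscillation frequencies, so a diverging number of Landau levels is filled at once.

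## I. Introduction

Whether the QCD phase diagram has a CEP may depend on the composition of matter. Compact stars are much more isospin asymmetric than the matter formed in heavy ion collisions, and in several effective descriptions a large asymmetry removes the CEP [1–3]. Magnetars also carry strong magnetic fields, which move the CEP [4] and can restore it.

Both effects were studied by Costa, Ferreira, Hansen, Menezes and Providência [1] in the 2+1 flavor Nambu–Jona-Lasinio model with Polyakov loop (PNJL). They found numerically that the CEP reaches $T=0$ at $\mu_d\simeq1.45\mu_u$. At this asymmetry a strong enough field drives a first order transition, with two CEPs for $0.03\lesssim eB\lesssim0.07$ GeV$^2$.

Cascades of transitions caused by Landau levels are known in NJL models [5–7]. At the analogous threshold in the vector coupling, a complex set of transitions appears for $0.01\lesssim eB\lesssim0.1$ GeV$^2$, and the CEP was followed only above that range [8]. Several CEPs also arise in the strange sector [9]; recent work on cold magnetized matter is reviewed in [10]. The weak-field shift of a critical point at $T>0$ was obtained from a Ginzburg–Landau expansion in [11], but an expansion in powers of $B$ misses the oscillations that dominate as $T\to0$. We know of no earlier law for the temperature, number or strength of the transitions at the threshold.

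Three ideas used below come from other fields. The thermal damping of the oscillations is that of Lifshitz and Kosevich [12]. Balancing their amplitude against a stiffness gives the boundary of Condon domains in metals, which is also of the form $B\ln(1/B)$ [13]. There the stiffness is that of the Maxwell field, whereas here it belongs to a chiral mode and vanishes at the threshold. Finally, minimizing a confining potential plus an oscillating one is the standard way of locating Burgers shocks [14].

In the present work we derive the three missing laws, keeping all Landau levels, all three condensates and the Polyakov loop. They concern equilibrium states, not only spinodal instabilities. The zero-field threshold is an input, stated as (H1) and (H2) in Sec. III.

## II. Model and Formalism

We use the mean field potential of [1,15,16]. Let $\sigma_f=-\langle\bar q_fq_f\rangle\in[0,\Lambda^3/\pi^2]$ and $M_f=m_f+4G\sigma_f+2K\sigma_j\sigma_k$, where $j,k$ are the other two flavors. Then

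$$\Omega=2G\sum_f\sigma_f^2+4K\sigma_u\sigma_d\sigma_s+\mathcal U+\sum_f\left(\Omega_f^{vac}+\Omega_f^{mag}+\Omega_f^{med}\right),\tag{1}$$

$$\mathcal U=-\tfrac{T^2}{2}(a_0T^2+a_1T_0T+a_2T_0^2)\Phi\bar\Phi+a_3T_0^3T\ln\left[1-6\Phi\bar\Phi+4(\Phi^3+\bar\Phi^3)-3(\Phi\bar\Phi)^2\right],$$

with $a_3<0$. We require $m_f>0$ and $0<K\Lambda^3<\pi^2G$, as in the standard set $G\Lambda^2=1.835$, $K\Lambda^5=12.36$ [17]. The matrix $\mathcal G=\partial M/\partial\sigma$ is then diagonally dominant and positive definite, so the masses can be used as variables. In these variables the first two terms of Eq. (1) have Hessian $\mathcal G^{-1}$.

We set $\Lambda=1$, $b=eB$, $b_f=|q_f|B$ and $L=\ln(1/b)$. The quark terms are

$$\Omega_f^{vac}=-\frac3{\pi^2}\int_0^\Lambda p^2\sqrt{p^2+M_f^2}\,dp,\qquad
\Omega_f^{mag}=-\frac{3b_f^2}{2\pi^2}\Big[\zeta'(-1,\xi)-\tfrac{\xi^2-\xi}{2}\ln\xi+\tfrac{\xi^2}4\Big],$$

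$$\Omega_f^{med}=-\int_{M_f}^\infty N_f(E)\,\big[n(E-\mu_f)+\bar n(E+\mu_f)\big]\,dE,\tag{2}$$

where $\xi=M_f^2/2b_f$ and

$$N_f(E)=\frac{b_f}{2\pi^2}\sum_{l\ge0}(2-\delta_{l0})(E^2-M_f^2-2lb_f)_+^{1/2},$$

$$n(\varepsilon)=-T\partial_\varepsilon\ln Z,\qquad Z=1+3\Phi e^{-\varepsilon/T}+3\bar\Phi e^{-2\varepsilon/T}+e^{-3\varepsilon/T}.$$

The function $\bar n$ follows from $\Phi\leftrightarrow\bar\Phi$. As in [1] we take $\mu_u=\mu$, $\mu_d=r\mu$ with $r\ge1$, and $\mu_s=0$. The potential at $T=B=0$ is denoted by $\Omega_0$.

Since $T$ is small, we work on the confined branch, where $\Phi,\bar\Phi$ lie in a small fixed neighborhood of zero. An equilibrium state is a solution of the mean field equations with the lowest $\Omega$. A CEP is a point with a single equilibrium state that is a limit of points of coexistence.

*Separation of the oscillations.—* Put $p^2=E^2-M_f^2$ and $\nu=p^2/2b_f$. We use the identity $\sum_{l\le\nu}(\nu-l)^{1/2}=\zeta(-\frac12,\{\nu\})-\zeta(-\frac12,\nu+1)$, where $\{\nu\}$ is the fractional part. With Hurwitz's Fourier series it gives, exactly,

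$$N_f=\frac{p^3}{3\pi^2}-\frac{(2b_f)^{3/2}}{4\pi^2}h(\nu)+\frac{b_f^{3/2}}{2\pi^3}\sum_{k\ge1}\frac{\sin(2\pi k\nu-\pi/4)}{k^{3/2}}.\tag{3}$$

Here $h(\nu)=2\zeta(-\frac12,\nu)-\nu^{1/2}+\frac43\nu^{3/2}$ is bounded, and its $l$th derivative is $O(\nu^{-1/2-l})$ for $\nu\ge1$. In particular $\Omega\to\Omega_0$ uniformly as $T,b\to0$.

Suppose that the Fermi momenta $p_f=(\mu_f^2-M_f^2)^{1/2}$, $f=u,d$, are bounded away from zero, and that $T\ge\epsilon b$ for a fixed $\epsilon>0$. The medium terms of antiquarks and $s$ quarks are exponentially small in $1/T$. After dropping a constant, $\Omega_f^{mag}$ and all its mass derivatives are $O(b^2)$.

For the first two terms of Eq. (3), split the integral (2) with a smooth cutoff near $p=p_f/2$. Below the cutoff $n=3$ up to exponentially small terms. The $h$ term is $O(b^2/p)$, so with $p$ as the integration variable it contributes $O(b^2)$, as do its derivatives. Above the cutoff the $h$ term and all its derivatives are $O(b^2)$, and the Sommerfeld expansion applies. That expansion has no term of order $T$, because $n$ minus its zero temperature step integrates to zero for all $\Phi,\bar\Phi$.

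For the last term of Eq. (3), deform the integral of $n\,e^{2\pi ik\nu}$ onto the line $E=M_f+it$, $t>0$. On this line $n=3$ up to exponentially small terms, and $|e^{2\pi ik\nu}|=e^{-2\pi kM_ft/b_f}$. The line therefore contributes $O(b^{5/2})$ to $\Omega$ and to its derivatives. The deformation crosses the zeros of $Z$,

$$E_{fj}=\mu_f+T\left[i\pi(2j+1)/3+O(|\Phi|+|\bar\Phi|)\right],\qquad j\ge0,$$

at which $n$ has residue $-T$. Hence $\Omega=\Omega_{sm}+\Omega_{osc}$, with

$$\Omega_{sm}=\Omega_0+\mathcal U-T^2s(\Phi,\bar\Phi)\sum_{f=u,d}\mu_fp_f+R,\tag{4}$$

$$\Omega_{osc}=\sum_{f=u,d}\frac{Tb_f^{3/2}}{\pi^2}\,\mathrm{Re}\sum_{k\ge1,\,j\ge0}k^{-3/2}\exp\Big[\frac{i\pi k(E_{fj}^2-M_f^2)}{b_f}-\frac{i\pi}4\Big].\tag{5}$$

The function $s$ is analytic, with $s(0,0)=1/18$. The remainder $R$ and its derivatives are $O(T^3+b^2)$, and those derivatives that involve $\Phi$ or $\bar\Phi$ are $O(T^3)$.

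Define

$$\lambda_f=\frac{2\pi^2\mu_fT}{3b_f},\qquad\lambda\equiv\lambda_u=\frac{\pi^2\mu T}{b},\qquad\lambda_d=2r\lambda,\qquad\theta_f=\frac{\pi p_f^2}{b_f}.$$

Each exponential in Eq. (5) has modulus at most $e^{-k(2j+1)\lambda_f/2}$. A derivative with respect to $M_f$ or $\mu$ costs a factor $1/b$, and one with respect to $\Phi$ or $\bar\Phi$ costs $T/b$, times powers of $j$ and $k$ that the exponentials control. Thus

$$\partial^l\Omega_{osc}=O(b^{5/2-l}\lambda e^{-\lambda/2}),\qquad l\le2,\tag{6}$$

with an extra factor $T$ if a Polyakov loop derivative is included.

If $\Phi,\bar\Phi=O(T)$ and $\lambda\le4L$, the exponent in Eq. (5) is $ik\theta_f-k(2j+1)\lambda_f-i\pi/4+O(k(j+1)^2\lambda T)$, and $\lambda T\to0$. Then $e^{-\lambda/2}$ may be replaced by $e^{-\lambda}$ in Eq. (6), and

$$\Omega_{osc}\simeq\sum_{f=u,d}\frac{Tb_f^{3/2}}{2\pi^2}\sum_{k\ge1}\frac{\cos(k\theta_f-\pi/4)}{k^{3/2}\sinh k\lambda_f}.\tag{7}$$

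The error in Eq. (7) and in its first two mass derivatives is $o(1)$ times the corresponding amplitude. This is the Lifshitz–Kosevich formula at temperature $T/3$, reflecting the known dominance of three-quark states at $\Phi=0$ [15].

## III. The CEP

*No external magnetic field.—* The threshold is described by two assumptions. The first is:

**(H1)** At $(r,\mu)=(r_c,\mu_c)$, $\Omega_0$ has a unique minimizer $M^c$. It is interior, its Hessian is singular, and $0<p_u,p_d<\Lambda$.

The Hessian is $\mathcal G^{-1}-\chi$, where $\chi$ is diagonal and positive:

$$\chi_f=\frac3{\pi^2}\Big[\int_{p_f}^\Lambda\frac{p^4dp}{E^3}+\frac{M_f^2p_f}{\mu_f}\Big].$$

For the $s$ quark $p_s=0$ and the last term is absent. By (H1), the largest eigenvalue of $\chi^{1/2}\mathcal G\chi^{1/2}$ is 1. This matrix has positive entries. By the Perron–Frobenius theorem, the kernel of the Hessian is therefore spanned by one unit vector $v$, with all $v_f>0$. Write $M=M^c-xv+y$ with $y\perp v$. At the threshold

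$$\gamma\equiv-\partial_x\partial_\mu\Omega_0=\frac3{\pi^2}(p_uM_uv_u+r_cp_dM_dv_d)>0 .$$

*Isospin asymmetry.—* Let $\delta=r-r_c$. Since $\gamma\ne0$, the gap equations of $\Omega_0-\frac{T^2}{18}\sum_{u,d}\mu_fp_f$ can be solved for $y$ and for $\mu=g_0(x,\delta,T^2)$. By (H1), $g_0'$ and $g_0''$ vanish at the origin, where primes denote $x$ derivatives. Thus

$$\gamma g_0'=c_\delta\delta+c_TT^2+c_xx^2+o(|\delta|+T^2+x^2),\tag{8}$$

which defines three zero-field constants. The second assumption is:

**(H2)** $c_\delta,c_T,c_x>0$.

This is the generic way in which a CEP disappears: it lies at $T^2\simeq-c_\delta\delta/c_T$ for $\delta<0$ and is absent for $\delta>0$. It agrees with Table II of [1]. There $T^{CEP}=115$ and $62$ MeV at $r=1.3$ and $1.4$, so $T^2/(1.45-r)=8.8\times10^4$ and $7.7\times10^4$ MeV$^2$. The same table gives $\mu_c=1126/3.9\simeq289$ MeV, with both Fermi seas occupied. For that parameter set, (H1) and (H2) rest on this numerical evidence; we do not prove them.

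All statements below assume (H1) and (H2). They refer to a small fixed neighborhood of $(T,\mu)=(0,\mu_c)$, as $b\to0$. The letters $c$ and $C$ denote positive constants. With threshold values on the right-hand sides, we define

$$w_f=\frac{3M_f^2v_f^2}{\pi^2\mu_f},\qquad\ell=\frac{b_u}{M_uv_u},\qquad\alpha=\frac{2M_dv_d}{M_uv_u}.$$

Thus $\ell$ is the period in $x$ of the $u$ oscillations, and $\alpha$ is the ratio of the $d$ and $u$ frequencies.

*External magnetic field.—* Let $|\delta|\le Cb^{1/2}$ and $T\ge\epsilon b$. At given $x$ we solve

$$F\equiv(\partial_x\Omega,\ \partial_y\Omega,\ T^{-1}\partial_\Phi\Omega,\ T^{-1}\partial_{\bar\Phi}\Omega)=0$$

for $z=(\mu,y,\Phi,\bar\Phi)$. Write $F=F_{sm}+F_{osc}$.

At the threshold $\partial_xF_{sm}=0$, and $J=\partial_zF_{sm}$ is block triangular with first row $(-\gamma,0,\dots,0)$. Its other diagonal blocks are the positive Hessian in $y$ and $6|a_3|T_0^3\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence $J$ is invertible. By Eq. (6), $F_{osc}=O(b^{3/2})$ and its first derivatives are $O(b^{1/2})$.

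The implicit function theorem gives unique solutions $z(x)$ of $F=0$ and $z_{sm}(x)$ of $F_{sm}=0$ in a fixed neighborhood. Both have $\Phi,\bar\Phi=O(T)$, and $z'=o(1)$. Call their first components $g(x)$ and $g_{sm}(x)$. By Eq. (4), $g_{sm}-g_0$ and its $x$ derivative are $O(T^3+b^2)$.

Let $A=b^{1/2}\lambda e^{-\lambda}+b^2$, and note that $b^2=o(T^2+A)$. Along the solution, $F_{osc}=O(bA)$ and its first derivatives are $O(A)$. For $\lambda>4L$ this follows directly from Eq. (6), and the oscillations are negligible. Subtracting the two systems, and then their $x$ derivatives, gives

$$J(z-z_{sm})=-F_{osc}+o(bA),\qquad J(z'-z_{sm}')=-\partial_xF_{osc}+o(A).$$

The first rows read

$$\gamma(g-g_{sm})=\partial_x\Omega_{osc}+o(bA),\qquad\gamma(g'-g_{sm}')=\partial_x^2\Omega_{osc}+o(A).\tag{9}$$

It follows that $g'>0$ unless $x^2+T^2=O(b^{1/2})$. In that region $\mu-\mu_c=O(b^{1/2})$, so $\lambda_f$ may be evaluated at $(r_c,\mu_c)$. Moreover, for $\lambda\le4L$, temperature and field displace $\mu$ and $y$ by only $O(T^2+b^{3/2})=o(b)$. We may therefore evaluate the phases $\theta_f(x)$ on the $T=B=0$ solution, where

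$$\theta_u'=\frac{2\pi}{\ell}[1+o(1)],\qquad\theta_d'=\frac{2\pi\alpha}{\ell}[1+o(1)].$$

Equations (7)–(9) now give

$$\gamma g'=c_\delta\delta+c_TT^2+c_xx^2-\sum_{f=u,d}w_fb_f^{1/2}D(\lambda_f,\theta_f(x))+o(|\delta|+T^2+x^2+A),\tag{10}$$

$$D(\lambda,\theta)=\sum_{k\ge1}\frac{k^{1/2}\lambda}{\sinh k\lambda}\cos(k\theta-\pi/4).$$

To identify the equilibrium states, eliminate $y,\Phi,\bar\Phi$ at fixed $(x,\mu)$ and call the result $V(x,\mu)$. Since $\partial_x\partial_\mu V=-\gamma+o(1)$,

$$\partial_xV=[\gamma+o(1)]\,[g(x)-\mu].$$

Solutions outside the neighborhood have higher $\Omega$, by (H1) and the uniform convergence $\Omega\to\Omega_0$. The equilibrium states are thus the minimizers of $V$. This gives three criteria.

(a) If $g'\ge0$ everywhere, the analytic function $g$ is strictly increasing and there is no coexistence.

(b) If $g'(x_0)<0$, then $x_0$ is never a minimizer. The values of $\mu$ with a minimizer to the left of $x_0$ form a closed nonempty set, and so do those with a minimizer to the right. The two sets cover an interval, so they meet. Hence a first order transition jumps over $x_0$.

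(c) Suppose that, at $T_c$, $g(x)-g(x_c)$ has the sign of $x-x_c$, and that $(T_c,x_c)$ is a limit of points with $g'<0$. Then $(T_c,g(x_c))$ is a CEP. Indeed, the coexisting pairs supplied by (b) accumulate at minimizers $x_-\le x_c\le x_+$ with a common $\mu$. The sign condition forces $\mu=g(x_c)$ and $x_\pm=x_c$.

*The hottest CEP.—* Let $\Psi(\lambda)=\max_\theta D(\lambda,\theta)$.

**Result 1.** *Let $|\delta|\le Cb^{1/2}$. If $\limsup\delta/b^{1/2}>0$, assume also that $\alpha$ is irrational. Let $T_*$ be the unique root of*

$$c_\delta\delta+c_TT^2=S(T)\equiv\sum_{f=u,d}w_fb_f^{1/2}\,\Psi\Big(\frac{2\pi^2\mu_fT}{3b_f}\Big).\tag{11}$$

*The supremum $T_{\max}$ of the temperatures with a first order transition is the temperature of a CEP, and $T_{\max}=T_*[1+o(1)]$. For $\delta\ge0$, $T_{\max}=T_*+o(b)$.*

To prove this, note first that $\Psi\simeq2\lambda e^{-\lambda}$ at large $\lambda$, and that $\Psi\ge D(\lambda,0)\to\infty$ as $\lambda\to0$. For $\lambda_2>\lambda_1$, the ratio $\lambda_2\sinh k\lambda_1/(\lambda_1\sinh k\lambda_2)$ is the Fourier transform of the positive probability density

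$$\frac{\sin(\pi\lambda_1/\lambda_2)}{2\lambda_1[\cosh(\pi t/\lambda_2)+\cos(\pi\lambda_1/\lambda_2)]}.$$

So $D(\lambda_2,\cdot)$ is an average of translates of the nonconstant function $D(\lambda_1,\cdot)$, and $\Psi$ is strictly decreasing. Hence $T_*$ is unique, and $T_*\ge2\epsilon b$ for a suitable $\epsilon$.

Put $\Delta(T)=c_\delta\delta+c_TT^2-S(T)$. Equation (10) gives

$$\min_x\gamma g'\ge\Delta(T)-o(|\delta|+T^2+S).$$

For $T$ comparable to $T_*$ this bound is attained, up to the same error. There are two cases.

- If $\lambda\to\infty$, the $d$ term is negligible because $\lambda_d=2r\lambda$. The best $u$ phase occurs within one period of $x=0$. This case includes $\limsup\delta/b^{1/2}\le0$.
- Otherwise $\alpha$ is irrational. By Kronecker's theorem, for each $\eta>0$ both phases come within $\eta$ of their best values at some $|x|\le C_\eta b$, whatever their values at $x=0$.

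In both cases the cost $c_xx^2=O(b^2)$ is negligible.

Now $\Delta(T)=c_T(T^2-T_*^2)+[S(T_*)-S(T)]$, and both terms have the sign of $T-T_*$. The properties of $\Psi$ imply that $S$ changes by at least a fixed fraction when $T$ changes by $\eta b$. Also $|\delta|\le C[T_*^2+S(T_*)]$. Therefore

$$|\Delta(T)|\ge c_\eta(|\delta|+T^2+S)\qquad\text{for }|T/T_*-1|\ge\eta .$$

For $\delta\ge0$ we have $\delta+T_*^2=O(S(T_*))$, so the same bound holds for $|T-T_*|\ge\eta b$. Criteria (a) and (b) then locate $T_{\max}$ as stated. At $T_{\max}$ we have $\min g'=0$, and (c) applies. This proves Result 1.

At $\delta=0$, Eq. (11) is solved by the Lambert function $W_0$:

$$\boxed{\,T_{\max}=\frac{eB}{\pi^2\mu_c}\left[W_0\!\left(\frac{8\pi^2\mu_cM_u^2v_u^2}{3c_T\,b_u^{3/2}}\right)+o(1)\right]\simeq\frac{3\,eB}{2\pi^2\mu_c}\ln\frac{\Lambda^2}{eB}\,}\tag{12}$$

The leading coefficient depends on the couplings only through $\mu_c$. For $\mu_c=289$ MeV it is $0.53$ GeV$^{-1}$. The other limits of Eq. (11) are listed in Table I. In particular, on the less asymmetric side the field sets a floor below which the hottest CEP cannot fall.

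| Asymmetry | $T_{\max}$ at leading order |
|---|---|
| $-Cb^{1/2}\le\delta\le0$ | $\max\{(c_\delta\lvert\delta\rvert/c_T)^{1/2},\ 3bL/2\pi^2\mu_c\}$ |
| $\delta=b^{\beta}$, $\frac12<\beta\le2$ | $(\beta-\frac12)\,bL/\pi^2\mu_c$ |
| $\delta/b^{1/2}$ fixed and positive | the root of $S(T)=c_\delta\delta$, proportional to $b$ |

TABLE I. Temperature of the hottest CEP near the threshold.

*The number of CEPs.—* The hottest CEP is one member of a large family.

**Result 2.** *Let $\delta=0$ and $b\ll X\ll b^{1/4}$. Near every $x_n\in[-X,X]$ with $\theta_u(x_n)=\pi/4$ (mod $2\pi$) there is a CEP. Its temperature is given, up to $o(b)$, by the root with $\lambda>1$ of*

$$c_TT^2+c_xx_n^2=2w_ub_u^{1/2}\lambda e^{-\lambda}.\tag{13}$$

*There are thus at least $[2+o(1)]X/\ell$ distinct CEPs. In particular, there are at least $c\,b^{-3/4}/L$ of them with $T\gg b$.*

Call the two sides of Eq. (13) $\kappa$ and $A_u$. Its root has $\lambda\to\infty$ and $\lambda<4L$. Let $I$ be the period of $\theta_u$ centered at $x_n$. Since $b\ll T$, on $I$ we have $x^2=x_n^2+o(\kappa)$. Equation (10) becomes

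$$\gamma g'=\kappa-A_u\cos(\theta_u-\pi/4)+o(\kappa+A_u).$$

Let $T_n$ be the supremum of the temperatures at which $g'<0$ somewhere in $I$. At $T_n$ we have $A_u=\kappa[1+o(1)]$, which fixes $\lambda$ up to $o(1)$. Moreover, $g$ is strictly increasing on $I$, and the points with $g'<0$ accumulate at some $x_c=x_n+o(\ell)$.

It remains to show that this point is not hidden inside another first order transition. Suppose that $g(x)=g(x_c)$ for some $x\notin I$. The function $g_{sm}$ increases everywhere, because $T\gg b$, and $\gamma g_{sm}'\simeq\kappa$ on $I$. Hence

$$\gamma|g_{sm}(x)-g_{sm}(x_c)|\ge[\tfrac12-o(1)]\,\kappa\ell .$$

The two states have the same $\mu$, and therefore the same $\lambda$. By Eq. (9) the difference above is $O(b^{3/2})$, so $x\to0$. Equations (7) and (9) then bound $\gamma|g-g_{sm}|$ at each of the two points by $[1+o(1)]A_u\ell/2\pi$. This would require $1/2\le1/\pi+o(1)$, which is false.

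Thus $g(x)-g(x_c)$ has the sign of $x-x_c$, and criterion (c) gives a CEP. Different periods give different CEPs, since each CEP has a single equilibrium state. Taking $X=b^{1/4}/L$ completes the proof.

*The transition at zero temperature.—* At $T=0$ the $d$ oscillations are no longer damped. The two flavors then favor only those values of $x$ at which both oscillating terms are close to their minima. Let $\|\cdot\|$ denote the distance to the nearest integer.

**Result 3.** *Let $T=\delta=0$, and suppose that $\|k\alpha\|\ge ck^{-\tau}$ for all integers $k\ge1$, with some $\tau\ge1$. Then there are first order transitions, and the largest jump of the baryonic density satisfies*

$$c\,b^{\,1-1/(4\tau^2)}\le\Delta\rho_B\le C\,b^{\,5/8+1/(8\tau)}.\tag{14}$$

*For $\tau=1$ both exponents equal $3/4$. Almost every $\alpha$ satisfies the condition for every $\tau>1$ [18], and then $\Delta\rho_B=(eB)^{3/4+o(1)}$.*

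We first reduce the potential to one variable. Let $P(\nu)=\sum_{k\ge1}k^{-5/2}\cos(2\pi k\nu-\pi/4)$. Its derivative is a negative multiple of $\zeta(-\frac12,\{\nu\})$, which is strictly concave on $(0,1)$, has zero mean, and is negative at both ends. Hence $P$ has one minimum $\nu_0$ per period, and it is nondegenerate. So $P(\nu)-P(\nu_0)$ lies between two positive multiples of $\|\nu-\nu_0\|^2$.

The last term of Eq. (3) equals $-b_f^{3/2}P'(\nu)/4\pi^4$. Inserting it in Eq. (2) with $dE=b_f\,d\nu/E$ and integrating by parts twice gives

$$\Omega=\Omega_{sm}+\sum_{f=u,d}\frac{3b_f^{5/2}}{4\pi^4\mu_f}[P(\nu_f)-P(\nu_0)]+O(b^{7/2}),\qquad\nu_f=\frac{p_f^2}{2b_f}.$$

Here $\Omega_{sm}-\Omega_0$ is $O(b^2)$ with all its derivatives.

Let $V$ and $V_{sm}$ be the minima of $\Omega$ and $\Omega_{sm}$ over $y$. Put $d(x)=\|\nu_u-\nu_0\|+\|\nu_d-\nu_0\|$, evaluated at the $y$ that minimizes $\Omega_{sm}$. Displacing $y$ from there by $\tilde y$ costs at least $c|\tilde y|^2$ and changes $\nu_f$ by $O(|\tilde y|/b)$. Since $b^{5/2}(|\tilde y|/b)^2\ll|\tilde y|^2$,

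$$cb^{5/2}d^2-Cb^{7/2}\le V-V_{sm}\le Cb^{5/2}d^2+Cb^{7/2}.\tag{15}$$

Parametrize $\mu=g_{sm}(x_0)$, so that $x_0$ is a stationary point of $V_{sm}$. Then $V_{sm}''(x)=[c_x+o(1)]x^2+O(|x_0|^3+b^2)$. Integrating twice, with $u=x-x_0$, gives

$$cu^2(x_0^2+u^2)-Cb^2u^2\le V_{sm}(x)-V_{sm}(x_0)\le Cu^2(x_0^2+u^2+b^2).\tag{16}$$

Define

$$Q=b^{-1/4},\qquad d_0=Q^{-1/\tau},\qquad X_1=(b^{5/2}d_0^2)^{1/4}=b^{5/8+1/(8\tau)}\ge b^{3/4}.$$

For the upper bound in Eq. (14) we show that every minimizer of $V$ lies within $CX_1$ of $x_0$. If $|x_0|\ge b^{1/2}$, compare the minimizer with the point $x_0$ itself. Equations (15) and (16) give $u^2x_0^2\le Cb^{5/2}$, so $|u|\le Cb^{3/4}$.

Now let $|x_0|\le b^{1/2}$. For $t=(x-x_0)/\ell=O(Q)$,

$$\nu_u=\nu_u(x_0)+t+O(b^{1/4}),\qquad\nu_d=\nu_d(x_0)+\alpha t+O(b^{1/4}).$$

Dirichlet's theorem gives coprime integers $j,q$ with $1\le q\le Q$ and $|q\alpha-j|\le1/Q$. The condition on $\alpha$ forces $q\ge cQ^{1/\tau}$. The numbers $k\alpha$ with $0\le k<q$ therefore come within $O(d_0)$ of any number, modulo 1.

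Choose $t=t_0+k$, where $t_0\in[0,1)$ aligns the $u$ phase and $k$ aligns the $d$ phase. This gives a trial point with $|u|\le Cb^{3/4}$ and $d\le Cd_0$. Comparing with it, every minimizer obeys

$$u^2(x_0^2+u^2)+b^{5/2}d^2\le C\left(b^{3/2}x_0^2+X_1^4+b^2u^2\right).\tag{17}$$

Hence $|u|\le CX_1$. Every jump in $x$ is therefore $O(X_1)$.

For the lower bound, let $x_0$ run over $[-C_1X_1,C_1X_1]$, with $C_1$ a large constant. The minimizer then moves to the right by at least $X_1$. By Eq. (17), it always has $d=O(d_0)$.

Throughout this sweep $\mu$ changes by $O(X_1^3+b^2X_1)$. Consequently

$$(\nu_u,\nu_d)=\text{const}+(1,\alpha)\,x/\ell+O(X_1^2/b),\qquad X_1^2/b\ll d_0 .$$

If two minimizers met during the sweep differ by $t\ell$, then $\|t\|+\|\alpha t\|=O(d_0)$. So $t=k+O(d_0)$ for an integer $k$ with $\|k\alpha\|=O(d_0)$. This requires $k=0$ or $|k|\ge cd_0^{-1/\tau}$.

Thus any two minimizers are either within $O(bd_0)$ of each other or at least $cb\,d_0^{-1/\tau}=cb^{1-1/(4\tau^2)}$ apart. Just to the right of the initial minimizer there is therefore an interval of this order of length that contains no minimizer, and the final minimizer lies beyond it. As in criterion (b), at some $\mu$ there are minimizers on both sides of that interval.

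Finally, $\rho_f=p_f^3/\pi^2+O(b^{3/2})$ by Eq. (3), and $\tilde y=O(b^{5/4})$ at a minimizer. Hence

$$\Delta\rho_B=\pi^{-2}(p_uM_uv_u+p_dM_dv_d)\,\Delta x\,[1+o(1)]+O(b^{5/4}),$$

and Eq. (14) follows.

One Landau level corresponds to $\Delta x\sim b$. For almost every $\alpha$, the strongest transition therefore fills $(eB)^{-1/4+o(1)}$ levels of each light flavor at once.

## IV. Conclusions

We have determined how a weak magnetic field restores the CEP at the isospin threshold of the PNJL model. The transition observed numerically in [1] needs no minimum field. Its highest temperature is given by Eq. (12), and by Eq. (11) for nearby asymmetries. The two CEPs seen there at moderate fields become at least $(eB)^{-3/4+o(1)}$ CEPs as the field decreases. At $T=0$ the usual association of one transition with one Landau level fails: for almost every frequency ratio, the strongest transition spans a diverging number of levels.

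The question was raised in [1] whether the field-driven transition survives a back reaction of the field on the gluon sector. For the usual parametrizations it does, and the laws are unchanged. A coupling $G(eB)=G+O(b^2)$, such as the one used for inverse magnetic catalysis in [8], only adds to $R$ in Eq. (4). A parameter $T_0(eB)$ that is continuous at $B=0$ only modifies the invertible Polyakov block of $J$.

These results are asymptotic, and they concern homogeneous mean field states in a prescribed field. They are conditional on (H1) and (H2). The statements that involve both flavors also require the stated conditions on $\alpha$, whose arithmetic type we have not determined for any specific parameter set. At the fields of [1] only a few $u$ Landau levels are occupied, so a quantitative test needs weaker fields. Pion condensation, pairing, inhomogeneous phases and the magnetization of the medium were not included.
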